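\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openProblem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{Spectral gaps of the braid actions associated to solutions of the Yang-Baxter equation, with applications to random links}
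\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite non-degenerate set-theoretic solution $(X,r)$ of the Yang-Baxter equation defines an action of the braid group on $X^n$. We prove that every orbit of this action has spectral gap at least $c/n^2$, where $c>0$ depends only on the solution. The gap is governed by a subrack of the derived rack attached to the orbit. It has order exactly $n^{-2}$ if this rack is not connected. It is at least $c/n$ if the rack is connected, and this bound is attained. It has order $1$ if all the subracks of that rack are connected. As an application, we compute the moments of the number of colourings of random closed braids of polynomial length.
\end{abstract}

\section{Introduction}

A set-theoretic solution of the Yang-Baxter equation is a bijection $r:X\times X\to X\times X$ such that
$$(r\times \id)\circ (\id\times r)\circ (r\times \id)=(\id\times r)\circ (r\times \id)\circ (\id\times r).$$
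Their study was proposed by Drinfeld \cite{Drinfeld}. The equation says that the maps obtained by applying $r$ to two neighbouring coordinates define an action of the braid group $\B_n$ on $X^n$. Most uses of a solution go through this action. Its orbits are the elements of the structure monoid, its fixed points are the colourings of links, and for a conjugacy class of a finite group it is the monodromy action of a Hurwitz space.

The algebraic theory of non-degenerate solutions was founded in \cite{ESS,LYZ,Soloviev}, and it was later expressed in terms of skew left braces \cite{GV}. Bachiller \cite{Bachiller} showed how to construct all of them, and in particular all racks, from skew left braces and some of their subgroups. This gives a very large supply of braid actions, and one would like to know what they have in common.

For involutive solutions the action is isomorphic to the permutation of coordinates. Applying random generators is then the shuffle by adjacent transpositions, whose spectral gap is $2-2\cos(\pi/n)$; see \cite{Bacher,CLR}. For general solutions, the orbits are understood when $n$ is large, by the theorem of Conway and Parker \cite[Appendix]{FV} and its descendants \cite{EVW,Shusterman}. But those results do not say how well connected an orbit is. An orbit usually has exponentially many elements, and it may contain exponentially small regions which are difficult to leave. For other local rewriting rules this can make the gap smaller than $n^{-2}$ \cite{Motzkin}, and it can make relaxation extremely slow \cite{BGKL}. We do not know of any published polynomial bound valid for all solutions.

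The aim of this paper is to show that the Yang-Baxter equation rules out such behaviour. To each orbit $\Orb\subseteq X^n$ we attach a subrack $Y$ of the derived rack, called its support. Our main result, Theorem~\ref{main}, gives the following orders of magnitude, with constants that depend only on $(X,r)$.
\begin{center}
\begin{tabular}{ll}
support of the orbit & spectral gap\\ \hline
not connected & exactly $n^{-2}$\\
connected & at least $n^{-1}$, and this is attained\\
all its subracks are connected & exactly $1$
\end{tabular}
\end{center}
There is no hypothesis on the orbit, apart from having more than one element. The exponent $-1$ has no counterpart for involutive solutions. It occurs already in the classical Hurwitz action on factorizations into transpositions of degree at least $5$, while in degree $3$ the gap is bounded away from zero.

We should also say plainly what is not achieved. Our results do not advance the classification of solutions or of skew left braces, which is the goal behind \cite{Bachiller}; they hold independently of it. The constants are not explicit. Moreover, for a connected support with some non-connected subrack, we determine the order of the gap only in the situation of Proposition~\ref{sharp}.

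Section~\ref{sectInitial} fixes the notation and states the main theorem. Section~\ref{sectOrbits} contains the algebraic part of the proof: a bounded set of strands is enough to change any other letter of a word, and this is true at every point of the orbit, typical or not. The stabilization in Lemma~\ref{stable} is of Conway-Parker type, and the argument follows \cite{FV,EVW}. In Section~\ref{sectGaps} we deduce the spectral estimates. There we use comparison of Dirichlet forms, in the spirit of Diaconis and Saloff-Coste \cite{DSC1,DSC2}, and a criterion of Fannes, Nachtergaele and Werner \cite{FNW}. The idea of a small region which facilitates the moves elsewhere is familiar from kinetically constrained models \cite{CMRT}. Finally, Section~\ref{sectLinks} contains the applications.

\section{Braid actions and racks: Initial concepts and results}\label{sectInitial}

Throughout, $(X,r)$ is a finite solution, and we write $r(x,y)=(f_x(y),g_y(x))$. We assume that it is \emph{non-degenerate}, which means that all the maps $f_x$ and $g_x$ are bijective. The generator $\sigma_i$ of $\B_n$ acts on $X^n$ by applying $r$ to the coordinates $i$ and $i+1$.

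A \emph{rack} is a set with an operation $(x,y)\mapsto x^y$ such that the maps $x\mapsto x^y$ are bijective and $(x^y)^z=(x^z)^{y^z}$. It is a \emph{quandle} if also $x^x=x$. A rack defines the solution $s(x,y)=(y,x^y)$. The following result reduces our problem to solutions of this form.

\begin{proposition}[{\cite[Theorem~2.3]{Soloviev}; see also \cite{LYZ}}]\label{derived}
The operation $x^y:=f_yg_{f_x^{-1}(y)}(x)$ makes $X$ a rack, called the derived rack. The map
$$(x_1,\dots,x_n)\mapsto (x_1,~f_{x_1}(x_2),~\dots,~f_{x_1}\cdots f_{x_{n-1}}(x_n))$$
is an isomorphism from the action of $\B_n$ defined by $r$ to the one defined by $s$.
\end{proposition}

We use this isomorphism as an identification.

\paragraph{Notation:} Elements of $X^n$ are written as words $w=x_1\cdots x_n$, so $\sigma_i$ replaces $x_ix_{i+1}$ by $x_{i+1}x_i^{x_{i+1}}$. We write $w\sim w'$, and we call $w$ and $w'$ \emph{equivalent}, if they lie in the same orbit. This relation is compatible with concatenation. For a word $v=y_1\cdots y_m$, we put $x^v=(\cdots(x^{y_1})\cdots)^{y_m}$, and $u^v$ is defined letter by letter. Moving the letters of $u$ to the right one at a time gives
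\begin{equation}\label{slide}
uv\sim v\,u^v.
\end{equation}

\begin{definition}
The \emph{support} $\langle w\rangle$ of a word $w$ is the subrack generated by its letters. Equivalent words have the same support, so we may speak of the support of an orbit.

For a finite rack $Y$, let $\inn(Y)$ be the group generated by the maps $x\mapsto x^y$. Its orbits $Y_1,\dots,Y_k$ are the \emph{colours} of $Y$, and $Y$ is \emph{connected} if $k=1$.
\end{definition}

By the rack identity, $\inn(Y)$ is already generated by the maps $x\mapsto x^y$ with $y$ in any generating set of $Y$.

\begin{definition}
The \emph{Laplacian} of the action is the operator
$$\Delta=\sum_{i=1}^{n-1}\Big(1-\frac{\sigma_i+\sigma_i^{-1}}{2}\Big)$$
on real functions on $X^n$. If $\Orb$ is an orbit with more than one element, $\gap(\Orb)$ is the least non-zero eigenvalue of $\Delta$ on functions on $\Orb$.
\end{definition}

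For $\phi:\Orb\to\mathbb R$ with mean $\overline\phi$, put
$$\E_i(\phi)=\sum_{w\in\Orb}(\phi(\sigma_iw)-\phi(w))^2,\qquad \E(\phi)=\sum_i\E_i(\phi),\qquad \V(\phi)=\sum_{w\in\Orb}(\phi(w)-\overline\phi)^2.$$
Then $\gap(\Orb)$ is the minimum of $\E(\phi)/2\V(\phi)$ over non-constant $\phi$.

\begin{theorem}\label{main}
Let $(X,r)$ be a finite non-degenerate solution. There exist constants $c,C>0$ with the following property. Let $n\geq 2$, and let $\Orb\subseteq X^n$ be an orbit with more than one element and with support $Y$.
\begin{enumerate}[(i)]
\item If $Y$ is not connected, then $c\,n^{-2}\leq\gap(\Orb)\leq \pi^2n^{-2}$.
\item If $Y$ is connected, then $c\,n^{-1}\leq\gap(\Orb)\leq C$.
\item If every subrack of $Y$ is connected, then $c\leq\gap(\Orb)\leq C$.
\end{enumerate}
\end{theorem}

\begin{example}
\begin{enumerate}[(a)]
\item The derived rack of an involutive solution satisfies $x^y=x$. Hence all its orbits with more than one element fall under (i).
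\item Racks as in (iii) are called superconnected \cite{Bonatto}. They include the finite quandles in which all the maps $y\mapsto x^y$ are bijective, since this property passes to subquandles. An instance is $\Z/(m)$, for $m$ odd, with $x^y=2y-x$. For $m=3$ this is the quandle of transpositions of degree $3$.
\item The transpositions of degree $m\geq 5$ attain the lower bound in (ii); see Example~\ref{transp}.
\end{enumerate}
\end{example}

\begin{remark}
For orbits with support $X$, one can tell (i) from (ii) using the data of \cite{Bachiller}. There, $X$ is a union of coset spaces $G/K_{i,j}$, where $G=(B,\star)\rtimes(B,\cdot)$ and $B$ is a skew left brace, and there is a map $\eta:X\to B$ whose image generates $(B,\star)$. The formulas for $f$ and $g$ give $x^y=(\eta(y),1)^{-1}x$. Thus the colours are the orbits of the normal subgroup $(B,\star)$ of $G$. The derived rack is connected exactly when there is a single subgroup $K_{i,j}$ and it projects onto $(B,\cdot)$.
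\end{remark}

Since $X$ has finitely many subracks, we fix the support $Y$ in the proofs. The letter $C$ denotes positive constants depending only on $Y$, which may change from line to line, and ``bounded'' has the same meaning. Any bounded range of $n$ can be ignored. We use repeatedly the following consequence of the Cauchy-Schwarz inequality: if $\Omega$ is a finite orbit of a group generated by a set $\Sigma$, and $w',w''\in\Omega$, then
\begin{equation}\label{osc}
(\phi(w')-\phi(w''))^2\leq|\Omega|\sum_{w\in\Omega}\sum_{t\in\Sigma}(\phi(tw)-\phi(w))^2 .
\end{equation}

\section{Orbits and bounded sets of strands}\label{sectOrbits}

In this section all words have their letters in $Y$. A word is \emph{generating} if its support is $Y$. The \emph{pattern} of $x_1\cdots x_n$ is the map $\chi$ defined by $x_a\in Y_{\chi(a)}$, and its \emph{content} is the vector $(|\chi^{-1}(1)|,\dots,|\chi^{-1}(k)|)$. A braid changes the pattern by its underlying permutation. Hence an orbit has a well-defined content, and it contains equally many words of each pattern with that content.

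\subsection{Stabilization}

Let $d$ be the exponent of $\inn(Y)$, and let $[y]$ be the word made of $d$ copies of $y$.

\begin{lemma}\label{blocks}
Let $u$ be a word and let $y\in Y$.
\begin{enumerate}[(i)]
\item $u[y]\sim[y]u$.
\item If $z$ is a letter of $u$, then $u[y]\sim u[y^z]$. In particular, if $u$ is generating, then $u[y]\sim u[y']$ for every $y'$ of the colour of $y$.
\item If $u$ has more than $d|Y|$ letters in $Y_j$, then $u\sim u_0[y']$ for some $y'\in Y_j$ and some word $u_0$ with $\langle u_0\rangle=\langle u\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) follows from (\ref{slide}), because $u^{[y]}=u$.

(ii) We have $z[y]\sim[y]z\sim z[y^z]$. By (i), the block can be moved next to $z$ and back.

(iii) Some $y'\in Y_j$ occurs at least $d+1$ times. By (\ref{slide}), these occurrences can be moved to the left without changing them, starting with the leftmost one. So $u\sim[y']y'u'\sim y'u'[y']$, and we take $u_0=y'u'$.
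\end{proof}

Let $M(\mm)$ be the finite set of equivalence classes of generating words of content $\mm$, and let $e_j$ be the $j$th unit vector.

\begin{lemma}\label{stable}
There exists $K\geq 2d|Y|$ such that, whenever $m_j\geq K$ and $x\in Y_j$, both $u\mapsto xu$ and $u\mapsto ux$ induce bijections $M(\mm)\to M(\mm+e_j)$.
\end{lemma}
\begin{proof}
Assume $m_j\geq d|Y|$. By Lemma~\ref{blocks}, a generating word of content $\mm+e_j$ is equivalent to $u_0[x]\sim[x]u_0$, with $u_0$ generating. So both maps are surjective, and $|M(\mm+e_j)|\leq|M(\mm)|$.

It remains to see that equality holds for $m_j$ large, whatever the other coordinates are. Otherwise there is a sequence $\mm^{(t)}$, with $m^{(t)}_j\to\infty$, for which the inequality is strict. Passing to a subsequence, each coordinate is either constant, or strictly increasing and at least $d|Y|$. Then
$$|M(\mm^{(t+1)})|\leq|M(\mm^{(t)}+e_j)|<|M(\mm^{(t)})|$$
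for all $t$, which is impossible.
\end{proof}

We keep this $K$ from now on.

\subsection{Braiding a subset of the strands}

For a position $a$, define braids $\tau_{a,1},\dots,\tau_{a,n}$ by $\tau_{a,a}=1$ and $\tau_{a,b+1}=\sigma_b\tau_{a,b}$. The braid $\tau_{a,b}$ carries the strand in position $a$ to position $b$, and it does not change the letters on the other strands. For $a<b$, the \emph{band generator} \cite{BKL} is
\begin{equation}\label{band}
\sigma_{ab}=\sigma_{ba}=\tau_{a,b-1}^{-1}\,\sigma_{b-1}\,\tau_{a,b-1}=\tau_{b,a+1}^{-1}\,\sigma_a\,\tau_{b,a+1}.
\end{equation}
It changes only the letters in positions $a$ and $b$.

For a set $S$ of positions, let $\B_S$ be generated by the $\sigma_{ab}$ with $a,b\in S$. We recall three standard facts \cite{Birman,BKL}.
\begin{enumerate}[(a)]
\item $\B_S$ is the braid group on $|S|$ strands, with the $\sigma_{ab}$ as its band generators.
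\item For distinct $i,a,b$, one of $\sigma_{ia}^{\pm1}$ conjugates $\sigma_{ib}$ into $\sigma_{ab}$.
\item The pure braids in $\B_S$ are generated by the $\sigma_{ab}^2$. For fixed $a$, the $\sigma_{ab}^2$ generate the group of pure braids which become trivial when the strand $a$ is erased.
\end{enumerate}

Given $w=x_1\cdots x_n$, let $h_a$ be the word formed by the letters of $w$ in the positions greater than $a$ and outside $S$. Let $\pi_S(w)$ be the word with letters $x_a^{h_a}$, for $a\in S$, in increasing order. It is what one gets by pulling the strands of $S$ to the right end, so
$$w\sim w|_{S^c}\,\pi_S(w).$$
The map $w\mapsto(w|_{S^c},\pi_S(w))$ is a bijection $Y^n\to Y^{n-|S|}\times Y^{|S|}$. Under it, $\B_S$ acts trivially on the first factor and in the usual way on the second. Indeed, it is enough to check this for $\sigma_{ab}$ with $a,b$ consecutive in $S$, and then it is immediate from (\ref{band}).

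For $i\notin S$, put $z_i=x_i^{h_i}$. This element depends only on $w|_{S^c}$. The word $\pi_{S\cup\{i\}}(w)$ has the form $\alpha z_i\beta$, where $\pi_S(w)=\alpha^{z_i}\beta$. Therefore
\begin{equation}\label{addone}
\pi_{S\cup\{i\}}(w)\sim z_i\,\pi_S(w).
\end{equation}
Also, $w|_{S^c}$ is equivalent to the word formed by the $z_i$ in decreasing order of $i$. So the $z_i$ generate $\langle w|_{S^c}\rangle$.

Now fix a pattern $\chi$. Let $\B_S^\chi$ be the group of braids in $\B_S$ whose permutation preserves $\chi$. Two words of pattern $\chi$ in the same $\B_S$-orbit are in the same $\B_S^\chi$-orbit. By (c), $\B_S^\chi$ is generated by the elements
$$t_{ab}=\begin{cases}\sigma_{ab}&\text{if }\chi(a)=\chi(b),\\ \sigma_{ab}^2&\text{otherwise,}\end{cases}\qquad a,b\in S.$$

\begin{lemma}\label{normal}
Let $i\notin S$, $T=S\cup\{i\}$ and $N_i=\langle t_{ib}:b\in S\rangle$. Then $N_i$ is normal in $\B_T^\chi$, and $\B_T^\chi=N_i\B_S^\chi$.
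\end{lemma}
\begin{proof}
Let $A=\{a\in T:\chi(a)=\chi(i)\}$, and let $N$ be the kernel of the morphism $\B_T^\chi\to\B_{T\setminus A}^\chi$ which erases the strands in $A$. Clearly $N_i\leq N$.

By (b), $N_i$ contains all the $t_{ab}$ with $a\in A$ and $b\in T\setminus\{a\}$. By (c), the $\sigma_{ab}^2$ with $a\in A$ generate a normal subgroup of the pure braid group on $T$. It is supplemented by the pure braids in $\B_{T\setminus A}$, on which erasing is injective. So this subgroup is the group of pure braids in $N$. Any element of $N$ becomes pure after multiplying it by some $\sigma_{aa'}$ with $a,a'\in A$. Hence $N_i=N$.

The second assertion follows, since $N_i$ and $\B_S^\chi$ together contain all the generators of $\B_T^\chi$.
\end{proof}

\subsection{The shape of an orbit}

Let $\Orb$ be an orbit with support $Y$ and content $\nn$. Let $\Orb_\chi$ be the set of its words with a given pattern $\chi$ of content $\nn$. Let $S=S(\chi)$ consist of the last $\min(n_j,K)$ positions of each colour $j$. Then $|S|$ is bounded, and so are the fibres of the restriction map
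$$p:\Orb_\chi\to V:=\prod_{i\notin S}Y_{\chi(i)},\qquad p(w)=w|_{S^c}.$$
We say that $w\in\Orb_\chi$ is \emph{good} if $\pi_S(w)$ is generating. The next result compares $\Orb_\chi$ with the product $V$. Part (iii) is what controls the atypical words.

\begin{proposition}\label{shape}
Let $v\in V$.
\begin{enumerate}[(i)]
\item The good words in $p^{-1}(v)$ form exactly one orbit $\Phi(v)$ of $\B_S^\chi$. In particular, $p$ is surjective.
\item If $v'\in V$ differs from $v$ only in position $i$, then $\Phi(v)$ and $\Phi(v')$ lie in the same orbit of $\B_{S\cup\{i\}}^\chi$.
\item Any two words in $p^{-1}(v)$ are joined by a chain in $p^{-1}(v)$ in which consecutive terms lie in the same orbit of $\B_S^\chi$, or of $\B^\chi_{S\cup\{i\}}$ for some $i\notin S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mm$ be the content of $\chi|_S$. Every colour $j$ which occurs in $v$ has $m_j=K$.

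(i) By Lemma~\ref{stable}, $u\mapsto vu$ induces a bijection $M(\mm)\to M(\nn)$. So the generating words $u$ with $vu\in\Orb$ form one class. Those with pattern $\chi|_S$ correspond under $\pi_S$ to the good words in $p^{-1}(v)$.

(ii) Let $T=S\cup\{i\}$, $w\in\Phi(v)$ and $w'\in\Phi(v')$. These two words have the same restriction $v''$ to $T^c$. By (\ref{addone}), $\pi_T(w)$ and $\pi_T(w')$ are generating. Since $v''\pi_T(w)\sim v''\pi_T(w')$, Lemma~\ref{stable} gives $\pi_T(w)\sim\pi_T(w')$.

(iii) By (i), it is enough to join any $w\in p^{-1}(v)$ to a good word. We start from $u=\pi_S(w)$, and we allow two kinds of steps. We may replace $u$ by an equivalent word, or by a word $u'$ such that $z_iu\sim z_iu'$ for some $i\notin S$. Every class of content $\mm$ contains a word of pattern $\chi|_S$. So, by (\ref{addone}), a sequence of such steps gives a chain of the required type.

Since $K\geq 2d|Y|$, repeated use of Lemma~\ref{blocks}(iii) gives
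$$u\sim u_0[y_1]\cdots[y_t],\qquad\langle u_0\rangle=\langle u\rangle,$$
with exactly $|Y_j|$ blocks of colour $j$ for each colour $j$ occurring in $v$. The letters of $u_0$ together with the $z_i$ generate $\langle vu\rangle=Y$. If $z$ is any of these generators, Lemma~\ref{blocks}(i) and (ii) show that one step can replace a single $y_s$ by $y_s^z$. The maps $y\mapsto y^z$ generate the finite group $\inn(Y)$. Hence we can arrange that $y_1,\dots,y_t$ run over all the elements of the colours occurring in $v$. The resulting word contains $u_0$ and all the $z_i$, so it is generating.
\end{proof}

\section{Spectral gaps}\label{sectGaps}

In this section we prove Theorem~\ref{main}. We keep the notation of Proposition~\ref{shape}. For $\phi:\Orb\to\mathbb R$ and $v\in V$, let $F(v)$ be the mean of $\phi$ on $\Phi(v)$. Let $A_i$ be the operator on functions on $V$ which averages over the coordinate $i$. Norms are taken with respect to the counting measure. Since the fibres of $p$ are bounded, every constant $\mu$ satisfies
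\begin{equation}\label{split}
\sum_{w\in\Orb_\chi}(\phi(w)-\mu)^2\leq C\sum_{v\in V}\ \max_{w,w'\in p^{-1}(v)}(\phi(w)-\phi(w'))^2+C\|F-\mu\|^2 .
\end{equation}

\subsection{Arbitrary support}

We first work with a fixed pattern, and we allow moves of long range. Put
$$\mathcal D_\chi=\sum_{w\in\Orb_\chi}\ \sum_{b\in S(\chi)}\ \sum_{a\neq b}(\phi(t_{ab}w)-\phi(w))^2 .$$

\begin{lemma}\label{fibre}
If $\overline\phi(\chi)$ is the mean of $\phi$ on $\Orb_\chi$, then $\sum_{w\in\Orb_\chi}(\phi(w)-\overline\phi(\chi))^2\leq C\,\mathcal D_\chi$.
\end{lemma}
\begin{proof}
For $v\in V$, let $D_0(v)$ be the sum of the terms of $\mathcal D_\chi$ with $p(w)=v$ and $a\in S$. For $i\notin S$, let $D_i(v)$ be the sum of the terms with $a=i$ and such that $w$ agrees with $v$ outside $S\cup\{i\}$. Then
$$\sum_{v\in V}\Big(D_0(v)+\sum_{i\notin S}D_i(v)\Big)\leq|Y|\,\mathcal D_\chi .$$
All the orbits that appear below have bounded size.

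Suppose that $w,w'\in p^{-1}(v)$ lie in the same orbit of $\B^\chi_{S\cup\{i\}}$. By Lemma~\ref{normal}, $w'=\gamma\beta w$ with $\gamma\in N_i$ and $\beta\in\B_S^\chi$. Note that $\beta w\in p^{-1}(v)$. Applying (\ref{osc}) twice,
$$(\phi(w)-\phi(w'))^2\leq C(D_0(v)+D_i(v)).$$
For words in the same $\B_S^\chi$-orbit, the term $D_0(v)$ is enough. The chains in Proposition~\ref{shape}(iii) can be taken of bounded length, so the first term on the right of (\ref{split}) is at most $C\mathcal D_\chi$.

Now let $v,v'$ differ only in position $i$, and let $\Omega$ be the orbit of $\B^\chi_{S\cup\{i\}}$ containing $\Phi(v)$ and $\Phi(v')$. Let $\widehat\phi$ be obtained by averaging $\phi$ over each $N_i$-orbit in $\Omega$. By Lemma~\ref{normal}, $\B_S^\chi$ permutes these $N_i$-orbits transitively. Hence $\Phi(v)$ meets all of them in the same number of points, and so does $\Phi(v')$. It follows that $\widehat\phi$ has the same mean on $\Phi(v)$ as on $\Phi(v')$. Since $(\phi-\widehat\phi)^2\leq CD_i(v)$ on $\Omega$, by (\ref{osc}), we get
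$$(F(v)-F(v'))^2\leq CD_i(v).$$
The $A_i$ are commuting orthogonal projections whose product is the projection on the constants. So, if $\mu$ is the mean of $F$,
$$\|F-\mu\|^2\leq\sum_{i\notin S}\|F-A_iF\|^2\leq C\,\mathcal D_\chi .$$
The lemma follows from (\ref{split}).
\end{proof}

\begin{lemma}\label{paths}
$\sum_\chi\mathcal D_\chi\leq Cn^2\E(\phi)$.
\end{lemma}
\begin{proof}
Fix a position $a$, and let $G_a(w)=\max_b(\phi(\tau_{a,b}w)-\phi(w))^2$. Then
$$G_a(w)\leq n\sum_{b=1}^{n-1}(\phi(\sigma_b\tau_{a,b}w)-\phi(\tau_{a,b}w))^2 .$$
Each $\tau_{a,b}$ permutes $\Orb$, so $\sum_{w\in\Orb}G_a(w)\leq n\,\E(\phi)$.

For $b\neq a$, formula (\ref{band}) gives $t_{ab}=\tau^{-1}\sigma_e^\varepsilon\tau$. Here $\varepsilon\in\{1,2\}$, and $(\tau,e)$ is $(\tau_{a,b-1},b-1)$ if $b>a$ and $(\tau_{a,b+1},b)$ if $b<a$. Therefore
$$(\phi(t_{ab}w)-\phi(w))^2\leq 3G_a(w)+3G_a(t_{ab}w)+3(\phi(\sigma_e^\varepsilon\tau w)-\phi(\tau w))^2 .$$
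We add over all $\chi$, all $w\in\Orb_\chi$ and all $b\in S(\chi)\setminus\{a\}$. Since $t_{ab}$ permutes $\Orb_\chi$ and $|S(\chi)|$ is bounded, the first two terms contribute at most $Cn\,\E(\phi)$. For the last one, we enlarge the sum to all $w\in\Orb$, all $b\neq a$ and both values of $\varepsilon$. This gives at most $C\E(\phi)$. It remains to add over the $n$ values of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $\phi_0$ be the function on $\Orb$ equal to $\overline\phi(\chi)$ on each $\Orb_\chi$. By the last two lemmas,
$$\V(\phi)=\|\phi-\phi_0\|^2+\V(\phi_0)\leq Cn^2\E(\phi)+\V(\phi_0).$$
The map $\phi\mapsto\phi_0$ is an orthogonal projection which commutes with $\B_n$, so $\E(\phi_0)\leq\E(\phi)$.

On patterns, $\sigma_i$ acts as the transposition $(i,i+1)$. The least non-zero eigenvalue of $\sum_i(1-(i,i+1))$ in the regular representation of the symmetric group is $\lambda_n=2-2\cos(\pi/n)$; see \cite{Bacher} or \cite{CLR}. Thus $\V(\phi_0)\leq\E(\phi)/2\lambda_n\leq Cn^2\E(\phi)$, which proves the lower bound.

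If $Y$ is not connected, then $0<n_1<n$. The function
$$w\mapsto\sum_{a:\,x_a\in Y_1}\cos\frac{\pi(2a-1)}{2n}$$
is then not identically zero on $\Orb$, and it is an eigenfunction of $\Delta$ with eigenvalue $\lambda_n\leq\pi^2n^{-2}$.
\end{proof}

\subsection{Connected support}

When there is only one colour, the strands of $S$ can travel together along the word. This saves a factor $n$. For the upper bounds, and for part (iii), we also need an equidistribution lemma.

\begin{lemma}\label{equi}
Let $Y$ be connected, and let $\Orb$ be an orbit with support $Y$ and length $m_1+m_2$, where $m_1\geq K$. For each $w_2\in Y^{m_2}$, the generating words $w_1$ with $w_1w_2\in\Orb$ form one class $\Orb(w_2)$.

Choose $w_2$ uniformly in $Y^{m_2}$, and then $w_1$ uniformly in $\Orb(w_2)$. The total variation distance from the law of $w_1w_2$ to the uniform law on $\Orb$ tends to $0$ as $m_1\to\infty$, uniformly in $m_2$ and $\Orb$. The same holds with left and right interchanged.
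\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{stable}. That lemma also shows that $h=|M(m)|$ does not depend on $m\geq K$.

For $m\geq K$, writing a uniformly random letter in front of a word defines a doubly stochastic matrix from $M(m)$ to $M(m+1)$. A product of $K$ consecutive such matrices has all its entries at least $|Y|^{-K}$. Indeed, for a word $u$ of length $m$, the map $v\mapsto vu$ sends $M(K)$ onto $M(K+m)$. Hence, as we keep adding random letters, the class becomes uniformly distributed, exponentially fast.

The right half of a long random word is generating with probability $1-o(1)$. It follows that each class in $M(m)$ has $(1+o(1))|Y|^m/h$ elements, while there are $o(|Y|^m)$ non-generating words. Thus each $w_2$ has $(1+o(1))|Y|^{m_1}/h$ completions to a word of $\Orb$, and all but a proportion $o(1)$ of them lie in $\Orb(w_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
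We may assume $n>K$. There is only one pattern, and $S=\{N+1,\dots,n\}$ with $N=n-K$. Define braids $\psi_N=1$ and
$$\psi_{m-1}=\sigma_{m+K-1}^{-1}\cdots\sigma_m^{-1}\,\psi_m,\qquad 1\leq m\leq N.$$
If $w=x_1\cdots x_Nu$, then
$$\psi_mw=x_1\cdots x_m\,u'\,x_{m+1}\cdots x_N,\qquad\text{where }(u')^{x_{m+1}\cdots x_N}=u .$$
For $m\geq 1$ we have $(x_mu')^{x_{m+1}\cdots x_N}=\pi_{S\cup\{m\}}(w)$. So $\psi_m$ carries the orbits of $\B_{S\cup\{m\}}$ to the orbits of $\langle\sigma_m,\dots,\sigma_{m+K-1}\rangle$.

Put $\phi_m=\phi\circ\psi_m$ and $L_m=\E_m(\phi)+\dots+\E_{m+K-1}(\phi)$. Then $\sum_mL_m\leq K\E(\phi)$ and $\|\phi_m-\phi_{m-1}\|^2\leq KL_m$. Hence the function $G=\max_m(\phi_m-\phi)^2$ satisfies
\begin{equation}\label{maximal}
\sum_{w\in\Orb}G(w)\leq n\sum_m\|\phi_m-\phi_{m-1}\|^2\leq Cn\,\E(\phi).
\end{equation}
For $v\in V$, let
$$D'_m(v)=\sum_w\sum_{i=m}^{m+K-1}(\phi(\sigma_i\psi_mw)-\phi(\psi_mw))^2,$$
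where $w$ runs over the words of $\Orb$ which agree with $v$ outside $S\cup\{m\}$. Then $\sum_vD'_m(v)=|Y|L_m$. If $p(w)=v$, and $w'$ is in the $\B_{S\cup\{m\}}$-orbit of $w$, then (\ref{osc}) gives
\begin{equation}\label{local}
(\phi_m(w)-\phi_m(w'))^2\leq CD'_m(v).
\end{equation}

By (\ref{local}) and Proposition~\ref{shape}(iii), any $w',w''\in p^{-1}(v)$ satisfy
$$(\phi(w')-\phi(w''))^2\leq C\sum_{w\in p^{-1}(v)}G(w)+C\sum_mD'_m(v).$$
By (\ref{maximal}), the first term on the right of (\ref{split}) is at most $Cn\,\E(\phi)$.

For the second term, let $F_m(v)$ be the mean of $\phi_m$ on $\Phi(v)$. We have $\|F_m-F_{m-1}\|^2\leq KL_m$. By (\ref{local}) and Proposition~\ref{shape}(ii), also $\|F_m-A_mF_m\|^2\leq CL_m$. Put $H_m=A_{m+1}\cdots A_NF_m$. Then $H_N=F$, the function $H_0$ is a constant $\mu$, and
$$H_m-H_{m-1}=A_{m+1}\cdots A_N\big((F_m-A_mF_m)+A_m(F_m-F_{m-1})\big).$$
Therefore
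$$\|F-\mu\|^2\leq n\sum_m\|H_m-H_{m-1}\|^2\leq Cn\,\E(\phi).$$
Now (\ref{split}) gives $\V(\phi)\leq Cn\,\E(\phi)$, which is the lower bound.

For the upper bound, note that $|Y|\geq 2$, because $|\Orb|>1$. Fix $y\in Y$, and let $\phi$ be the indicator function of the words which begin with $y$. Only $\sigma_1$ can change its value, so $\E(\phi)\leq|\Orb|$. By Lemma~\ref{equi}, the mean of $\phi$ tends to $1/|Y|$. Thus $\V(\phi)\geq|\Orb|/C$ for $n$ large.
\end{proof}

\subsection{Supports with only connected subracks}

For an interval $I$ of positions, let $E_I$ be the orthogonal projection which averages a function over the orbits of $\B_I$. As a Markov kernel, it replaces the subword in $I$ by a uniformly chosen equivalent word.

\begin{lemma}\label{angle}
Assume that every subrack of $Y$ is connected. There exists $\ell$ such that, for any three consecutive intervals $I_1,I_2,I_3$ of length at least $\ell$,
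$$\|E_{I_1\cup I_2}E_{I_2\cup I_3}-E_{I_1\cup I_2\cup I_3}\|\leq\tfrac14$$
on functions on $Y^n$.
\end{lemma}
\begin{proof}
Write $E'$, $E''$ and $E$ for these three projections, in this order. We may restrict to one orbit $\Omega$ of $\B_{I_1\cup I_2\cup I_3}$, and forget the other positions. Let $Z$ be the support of $\Omega$. Start from any word $w_1w_2w_3\in\Omega$, and apply the kernels $E'$, $E''$, $E'$ in turn. We keep the names $w_1,w_2,w_3$ for the three subwords after each step. All the errors below tend to $0$ as $\ell\to\infty$, uniformly, by Lemma~\ref{equi} applied to the subracks of $Y$.

Let $Z_1=\langle w_1w_2\rangle$. After the first step, $w_2$ is almost uniform among the words in $Z_1$ of its length. So it has support $Z_1$ with probability $1-o(1)$, and in that case $\langle w_2w_3\rangle=Z$.

After the second step, $w_3$ is therefore almost uniform among the words in $Z$ of its length, and $\langle w_2\rangle=Z$ with probability $1-o(1)$. In that case $w_1w_2$ belongs to the class $\Omega(w_3)$ of Lemma~\ref{equi}.

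The third step makes $w_1w_2$ uniform in that class. By Lemma~\ref{equi} again, the final law is at total variation distance $o(1)$ from the uniform law on $\Omega$.

Thus the rows of the symmetric matrix $E'E''E'-E$ have $\ell^1$-norm $o(1)$, and so all its eigenvalues are $o(1)$. Finally, $\|E'E''-E\|^2=\|E'E''E'-E\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
The upper bound is contained in (ii). For the lower bound we follow \cite{FNW}. We may assume $n\geq3\ell$. Divide the positions into consecutive intervals $I_1,\dots,I_q$ with lengths between $\ell$ and $2\ell$. On functions on $\Orb$, put
$$P_s=1-E_{I_s\cup I_{s+1}},\qquad H=P_1+\dots+P_{q-1}.$$
If $|s-s'|\geq 2$, then $P_s$ and $P_{s'}$ commute, so their product is positive semidefinite.

A pair of orthogonal projections splits into blocks of dimension at most two. On a block of dimension two where they do not commute, their sum has eigenvalues $1\pm\cos\theta$, where $\theta$ is the acute angle between their kernels. For $P_s$ and $P_{s+1}$, Lemma~\ref{angle} gives $\cos\theta\leq\frac14$. So $(P_s+P_{s+1})^2\geq\frac34(P_s+P_{s+1})$, that is,
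$$P_sP_{s+1}+P_{s+1}P_s\geq-\tfrac14(P_s+P_{s+1}).$$
Adding up, $H^2\geq\frac12H$. The kernel of $H$ consists of the constant functions, and hence $\V(\phi)\leq2\langle\phi,H\phi\rangle$. The orbits of each $\B_{I_s\cup I_{s+1}}$ are bounded, so (\ref{osc}) gives $\langle\phi,H\phi\rangle\leq C\E(\phi)$.
\end{proof}

\subsection{Connected supports with gap of order $n^{-1}$}

We say that two elements $x,y$ of a quandle \emph{commute} if $x^y=x$ and $y^x=y$. A chain of commuting elements allows a word to be generating although no short piece of it is. This creates a bottleneck.

\begin{proposition}\label{sharp}
Let $Y$ be a finite connected quandle generated by $y_0,\dots,y_t$, where $t\geq 1$, and where $y_{s-1}$ and $y_s$ are distinct and commute for every $s$. Then, for all large $n$, there is an orbit $\Orb\subseteq Y^n$ with support $Y$ and $\gap(\Orb)\leq C/n$.
\end{proposition}
\begin{proof}
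Choose positions $1=a_0<\dots<a_t=n$ with $a_s-a_{s-1}\geq\lfloor(n-1)/t\rfloor$. For $a_{s-1}\leq a\leq a_s$, define a unit vector in $\mathbb R^Y$ by
$$\xi_a=(\cos\theta)\,\delta_{y_{s-1}}+(\sin\theta)\,\delta_{y_s},\qquad\theta=\frac\pi2\cdot\frac{a-a_{s-1}}{a_s-a_{s-1}} .$$
Let $\phi(x_1\cdots x_n)=\prod_a\xi_a(x_a)$, a function of norm $1$ on $Y^n$. On $\{y_{s-1},y_s\}^2$ the solution is the flip. Hence
$$\|\phi\circ\sigma_a-\phi\|^2=\|\xi_{a+1}\otimes\xi_a-\xi_a\otimes\xi_{a+1}\|^2\leq Cn^{-2}.$$
So the sum of $\E(\phi|_\Orb)$ over all the orbits is at most $C/n$. Therefore some orbit $\Orb$ satisfies $\phi|_\Orb\neq0$ and $\E(\phi|_\Orb)\leq Cn^{-1}\|\phi|_\Orb\|^2$.

If $\phi(w)\neq0$, then $w$ has the letter $y_s$ in position $a_s$ for every $s$. So $\Orb$ has support $Y$, and $\phi$ vanishes on the words which do not begin with $y_0$. By Lemma~\ref{equi}, these are at least a third of $\Orb$ when $n$ is large. By the Cauchy-Schwarz inequality, $\V(\phi|_\Orb)\geq\frac13\|\phi|_\Orb\|^2$.
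\end{proof}

\begin{example}\label{transp}
Let $Y$ be the set of transpositions of degree $m\geq5$, with $x^y=y^{-1}xy$. The graph which joins disjoint transpositions is connected, so there is a walk $y_0,\dots,y_t$ through all its vertices. By Proposition~\ref{sharp} and Theorem~\ref{main}(ii), the least gap among the orbits with support $Y$ has order exactly $n^{-1}$.
\end{example}

\begin{openProblem}
Let $Y$ be a finite connected rack. Is the least gap among the orbits with support $Y$ always of order $1$ or of order $n^{-1}$?
\end{openProblem}

\section{An application to random links}\label{sectLinks}

We first record what Theorem~\ref{main} says about the whole space $X^n$. The operator $\Delta$ is the Hamiltonian of a spin chain with nearest neighbour interaction, and the next result decides when this chain is gapped.

\begin{corollary}\label{chain}
Let $(X,r)$ be a finite non-degenerate solution. If every subrack of the derived rack is connected, then the non-zero eigenvalues of $\Delta$ on $X^n$ are bounded away from $0$, uniformly in $n$. Otherwise, the least non-zero eigenvalue has order exactly $n^{-2}$.
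\end{corollary}
\begin{proof}
Any subrack $Y$ is the support of some orbit in $X^n$ when $n\geq|Y|$. Now apply Theorem~\ref{main} to all the orbits.
\end{proof}

Let $\beta_t\in\B_n$ be the random braid obtained by multiplying by each $\sigma_i^{\pm1}$ at rate $1/2$ during a time $t$. Its expected number of crossings is $(n-1)t$, and its transition matrix on $X^n$ is $e^{-t\Delta}$.

\begin{corollary}
Let $w\in X^n$ and $\varepsilon>0$. The law of $\beta_tw$ is within $\varepsilon$ of the uniform law on the orbit of $w$, in total variation, as soon as
$$t\geq Cn^z(n+\log(1/\varepsilon)).$$
Here $z=2,1,0$ in the cases (i), (ii), (iii) of Theorem~\ref{main} respectively, and $C$ depends only on $(X,r)$.
\end{corollary}
\begin{proof}
The distance is at most $|\Orb|^{1/2}e^{-t\gap(\Orb)}$, and $|\Orb|\leq|X|^n$.
\end{proof}

The fixed points of a braid $\beta$ on $X^n$ are the colourings by $(X,r)$ of the closed braid diagram. We denote their number by $\col_X(\beta)$. When the derived rack is a quandle, it is an invariant of the link obtained by closing $\beta$. Let $h_X(n)$ be the number of orbits on $X^n$, that is, the number of elements of length $n$ in the structure monoid of $(X,r)$.

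Dunfield and Thurston \cite{DT} studied analogous counts for random $3$-manifolds, letting the length of the random walk tend to infinity before the genus. For links, we can now let the length and the number of strands grow together, with a polynomial relation between them.

\begin{corollary}
Let $(X,r)$ be a finite non-degenerate solution, and let $k\geq1$. There exists $C>0$ such that, for all $n\geq 2$ and all $t\geq Cn^3$,
$$0\leq\mathbb E\big[\col_X(\beta_t)^k\big]-h_{X^k}(n)\leq2^{-n},$$
where $X^k$ is the $k$th Cartesian power of the solution.
\end{corollary}
\begin{proof}
The solution $X^k$ is finite and non-degenerate, and $\col_X(\beta)^k=\col_{X^k}(\beta)$. So the expectation is the trace of $e^{-t\Delta}$ on functions on $(X^k)^n$. The eigenvalue $0$ of $\Delta$ has multiplicity $h_{X^k}(n)$. There are at most $|X|^{kn}$ other eigenvalues, and by Theorem~\ref{main} all of them are at least $c/n^2$.
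\end{proof}

\end{document}
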